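\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}

\title{Rigidity of the Gamma-function universality in low-dimensional gravity and $\mathcal N=(2,2)$ partition functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this work, first, we give an exact map between the abelian $\mathcal N=(2,2)$ partition functions on $S^2$ and $\text{AdS}_2$ and the scattering data of a charged particle on the hyperbolic plane. Such a map was conjectured by Ghodrati. Then, we prove that the Gamma-function structure which these models share with Jackiw-Teitelboim (JT) gravity is rigid. If the partial-wave amplitudes on an analytic, rotationally symmetric, asymptotically $\text{AdS}_2$ disc are a finite product of Gamma functions, the metric belongs to one of three explicit families, whatever the magnetic field and the potential. No symmetry algebra or hypergeometric equation is assumed. Finally, we determine all $U(1)$ theories whose one-loop determinant is the amplitude of one particle on such a disc. The curvature is forced to be constant, the magnetic field to be uniform, and the flux-independent factor to be that of JT gravity with at most one end-of-the-world brane. For unit R-charges and no masses or background fluxes, the allowed charges are exactly $(Q)$, $(Q,Q)$ and $(3Q,-Q)$, up to cancelling pairs.
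\end{abstract}

\tableofcontents

\section{Introduction}

Products of Gamma functions appear throughout low-dimensional gravity. A basic example is the JT partition function with $n$ end-of-the-world (EOW) branes of tension $\mu_b$ \cite{PSSY},
\begin{gather}\label{JT}
Z_n\propto\int_0^\infty ds\,\rho(s)\Big[e^{-\beta s^2/2}\,\big|\Gamma(\mu_b-\tfrac12+is)\big|^2\Big]^n,\qquad
\rho(s)=\frac{s\sinh 2\pi s}{2\pi^2}=\frac{1}{4\pi|\Gamma(2is)|^2}.
\end{gather}
It can be derived from a charged particle on the hyperbolic plane $H_2$ \cite{Comtet,KS,Yang}. Another example is the partition function of an $\mathcal N=(2,2)$ gauge theory on $S^2$ \cite{BC,DGLL} or on $\text{AdS}_2$ \cite{GJR}.

In \cite{Gh}, these examples were compared, for the $U(1)$ theory with one chiral multiplet, and their common structure was proposed as a universality. It was conjectured there that the supersymmetric partition functions also describe charged particles in magnetic fields. Tentative identifications of the parameters were listed, and the derivation was left open.

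Some exact connections of this type are known. In \cite{Gri}, the pure JT partition function was obtained by localizing an $\mathcal N=(2,2)$ vector multiplet on the hemisphere. In \cite{GV}, double-scaled SYK correlators were matched with Schur half-indices, and in \cite{GLO}, Whittaker functions were obtained from gauged sigma models on a disc. In scattering theory, it is known that a dynamical group produces amplitudes made of Gamma functions \cite{AGI,Ker}. In \cite{Nat}, the potentials which reduce to the hypergeometric equation were classified. In \cite{JS}, the boundary asymptotics of an asymptotically hyperbolic metric were recovered from its scattering matrix.

These works either start from a solvable model or show that a given amplitude determines its background. They do not say which products of Gamma functions can be amplitudes at all. The motivation of this work is to answer this converse question, and with it the conjecture of \cite{Gh} for general matter content.

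In section \ref{sec:first}, we derive the exact map for the theory of \cite{Gh}. This step uses only classical hypergeometric formulas. The main results are Theorem \ref{thm:rigid} in section \ref{sec:rigid}, which classifies the metrics with Gamma-function amplitudes, and Theorem \ref{thm:gauge} in section \ref{sec:gauge}, which classifies the gauge theories together with their backgrounds.

Our tool is the Abel inversion of higher WKB terms, which was used for bound-state problems in \cite{Dor,CdV,GW}. The new step is to continue the inverted terms to all sheets of an algebraic curve. There the third and fourth orders give a local obstruction, and a count of zeros and poles turns it into a classification.

\section{First observation: The $\mathcal N=(2,2)$ partition functions as scattering data}\label{sec:first}

For $U(1)$ with one chiral multiplet of charge one and R-charge $r$, the result of \cite{GJR} on a sphere of radius $L$ is
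\begin{gather}\label{ZS2}
Z_{S^2}=\frac{(L/L_0)^{1-r}}{(g_{\rm YM}L_0)^2}\sum_{\fm\in\mathbb Z}e^{-i\vartheta\fm}\int d\sigma\,e^{4\pi i\xi_{\rm ren}\sigma}\,\cZ_r(\sigma,\fm),\qquad
\cZ_r(\sigma,\fm)=\frac{\Gamma(\frac r2+i\sigma-\frac\fm2)}{\Gamma(1-\frac r2-i\sigma-\frac\fm2)}.
\end{gather}
Here $\xi_{\rm ren}=\xi-\frac1{2\pi}\log(L/L_0)$ is the renormalized Fayet-Iliopoulos (FI) parameter. By the reflection formula, $\cZ_r(\sigma,-\fm)=(-1)^{\fm}\cZ_r(\sigma,\fm)$. On $\text{AdS}_2$, the corresponding factor is $1/\Gamma(1-\frac r2+\rho_0L-i\sigma)$, where $\rho_0$ is the value of the second vector multiplet scalar.

\subsection{Eigenfunctions, spectrum and scattering amplitudes}\label{sec:setup}

Consider a spinless charged particle in a scalar potential $\Phi(\eta)$, with metric and gauge field
\begin{gather}
d\eta^2+R(\eta)^2d\theta^2,\qquad A(\eta)\,d\theta,\qquad 0<\eta<\infty .
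\end{gather}
For a wavefunction $R^{-1/2}\psi(\eta)e^{im\theta}$ of energy $E_*+s^2$, the radial equation is
\begin{gather}
-\psi''+(m^2U+mV+W)\psi=s^2\psi,\label{radial}\\
U=\frac1{R^2},\qquad V=-\frac{2A}{R^2},\qquad W=\frac{A^2}{R^2}+\frac{(\sqrt R)''}{\sqrt R}+\Phi-E_*,\nonumber
\end{gather}
where the threshold $E_*$ is chosen so that $W\to0$ at infinity. We call this background a \emph{disc} if the following conditions hold.
\begin{itemize}
\item $R>0$, $A$ and $\Phi$ are real-analytic for $\eta>0$.
\item $e^{-\eta}R$, $e^{-\eta}A$ and $\Phi$ are analytic functions of $e^{-\eta}$ at $e^{-\eta}=0$, and the first one does not vanish there. So the surface is asymptotically $\text{AdS}_2$, with unit radius.
\item As $\eta\to0$, we have $R\to0$, while $V/U$ and $W/U$ stay bounded. So the center may be smooth or conical, and may carry an Aharonov-Bohm flux.
\end{itemize}
We take the regular solution, which is the smallest one at the center. With $\nu=-is$, it defines the Jost function $F$ and the amplitude $S_m$ by
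\begin{gather}
\psi\simeq F(\nu)e^{\nu\eta}+F(-\nu)e^{-\nu\eta}\quad(\eta\to\infty),\qquad S_m(s)=\frac{F(-\nu)}{F(\nu)}.
\end{gather}

The classical example is the P\"oschl-Teller potential $(\mu_1^2-\frac14)/\sinh^2\eta-(\mu_2^2-\frac14)/\cosh^2\eta$. Its regular solution is
\begin{gather}
\psi=(\sinh\eta)^{\mu_1+\frac12}(\cosh\eta)^{\mu_2+\frac12}\,{}_2F_1\Big(\tfrac{1+\mu_1+\mu_2+\nu}2,\tfrac{1+\mu_1+\mu_2-\nu}2;1+\mu_1;-\sinh^2\eta\Big),
\end{gather}
and the connection formula gives
\begin{gather}\label{PT}
F(\nu)=\frac{2^{-\nu}\,\Gamma(1+\mu_1)\Gamma(\nu)}{\prod_\pm\Gamma\big(\frac{1+\mu_1\pm\mu_2+\nu}2\big)} .
\end{gather}

Now take $R=\sinh\eta/\alpha$, $A=(b\cosh\eta-d)/\alpha$ and $\Phi=\lambda/\cosh^2\eta$. This is a hyperbolic cone in a uniform magnetic field $b$, and
\begin{gather}\label{model}
m^2U+mV+W=\frac{(\mu-b\cosh\eta)^2-\frac14}{\sinh^2\eta}-b^2+\frac{\lambda}{\cosh^2\eta},\qquad \mu=\alpha m+d .
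\end{gather}
For $b=0$ and $\lambda=\frac14-u^2$, this is the P\"oschl-Teller potential with $(\mu_1,\mu_2)=(\mu,u)$. For $\lambda=0$ and $\mu\ge b$, it is the P\"oschl-Teller problem in the variable $\eta/2$, with $(\mu_1,\mu_2)=(\mu-b,\mu+b)$ and $\nu\to2\nu$. In the second case,
\begin{gather}\label{uniform}
F(\nu)=\frac{\Gamma(1+\mu-b)\,F_b(\nu)}{\Gamma(\frac12+\mu+\nu)},\qquad
F_b(\nu)=\frac{4^{-\nu}\,\Gamma(2\nu)}{\Gamma(\frac12-b+\nu)} .
\end{gather}

\subsection{Connections with the JT partition function}

The smooth plane $H_2$ has $\alpha=1$, $d=b$ and $\lambda=0$. From \eqref{uniform}, its amplitudes are
\begin{gather}\label{H2}
S^{(b)}_m(s)=C_b(s)\,\frac{\Gamma(\frac12+m+b-is)}{\Gamma(\frac12+m+b+is)},\qquad C_b(s)=\frac{F_b(is)}{F_b(-is)} .
\end{gather}
For $m<0$ one has to replace $(m,b)$ by $(-m,-b)$. The reflection formula shows that this leaves \eqref{H2} unchanged, so \eqref{H2} holds for all $m\in\mathbb Z$.

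The Gamma ratio in \eqref{H2} is exactly $\cZ_r(\sigma,\fm)$ if
\begin{gather}
\fm=-2(m+b),\qquad \sigma=-s+\tfrac i2(r-1).
\end{gather}
For $r>0$, the contour in \eqref{ZS2} can be moved to real $s$ without crossing a pole. Reading the integrals as Fourier transforms, we get
\begin{gather}\label{map}
Z_{S^2}=\frac{e^{2\pi\xi(1-r)}}{(g_{\rm YM}L_0)^2}\sum_{b=0,\frac12}\ \sum_{m\in\mathbb Z}e^{2i\vartheta(m+b)}\int ds\,e^{-4\pi i\xi_{\rm ren}s}\,\frac{S^{(b)}_m(s)}{C_b(s)} .
\end{gather}
So $Z_{S^2}$ is a scattering kernel on $H_2$, with the $m$-independent phase removed. The scattering angle is $2\vartheta$, and the delay conjugate to $s$ is $4\pi\xi_{\rm ren}$. Even and odd fluxes correspond to the fields $b=0$ and $b=\frac12$.

Similarly, the $\text{AdS}_2$ factor is the ratio of Jost functions $F/F_b$ at
\begin{gather}
m=0,\qquad s=\sigma,\qquad b=\tfrac12(1-r)+\rho_0L .
\end{gather}

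The removed factor is the gravitational one, since
\begin{gather}\label{JTfactor}
|F_b(-is)|^{-2}=4\pi\rho(s)\,\big|\Gamma(\tfrac12-b+is)\big|^2 .
\end{gather}
This is the spectral weight in \eqref{JT} for one brane with $\mu_b=1-b$. It is also the density of the Morse problem, which describes EOW branes in \cite{GJK}.

These relations confirm the proposal $s\leftrightarrow\sigma$ of \cite{Gh} and modify two others. The FI parameter is a delay and not a magnetic field. Also, $\rho(s)$ belongs to the removed factor and not to the abelian measure $d\sigma$.

With several chiral multiplets, the one-loop determinant is a product of factors $\cZ_r$. So one particle per multiplet always reproduces it, in general at complex momenta. It remains to find out when one particle is enough, allowing it any metric, magnetic field and potential.

\section{Universalities in the amplitudes: Gamma functions fix the geometry}\label{sec:rigid}

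We say that a disc has \emph{Gamma amplitudes} if, for real $s\neq0$ and all large $m$ in some arithmetic progression,
\begin{gather}\label{G}
S_m(s)=C(s)\,D(m)\prod_{j}\Gamma(a_j+p_jm-iq_js)^{\epsilon_j}.
\end{gather}
The product is finite, $\epsilon_j=\pm1$, and the constants are complex, with $\text{Re}\,p_j>0$ and $q_j\ne0$. The functions $C$ and $D$ are arbitrary. We group the factors according to the value of $\alpha_j^2=p_j^2/q_j^2$, and give each group the \emph{weight} $\omega=\frac12\sum\epsilon_jq_j$, summed over the group.

\begin{theorem}\label{thm:rigid}
If a disc has Gamma amplitudes, then at most two groups have non-zero weight. Their weights satisfy $\omega_1+\omega_2=1$, and near the boundary the metric obeys
\begin{gather}\label{metric}
R\frac{d\eta}{dR}=\frac{\omega_1}{\sqrt{1+U/\alpha_1^2}}+\frac{\omega_2}{\sqrt{1+U/\alpha_2^2}},\qquad U=R^{-2}.
\end{gather}
Moreover, one of the following holds:
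\begin{gather}
{\rm(I)}\ \ \omega_2=0,\qquad {\rm(II)}\ \ \omega_1=\omega_2,\qquad {\rm(III)}\ \ \omega_1^2\alpha_1^2=\omega_2^2\alpha_2^2 .
\end{gather}
Each of the three cases occurs.
\end{theorem}

By analyticity, \eqref{metric} fixes the metric everywhere. Case (I) is the hyperbolic cone $R=\sinh\eta/\alpha$. Case (II) integrates to $R^{-2}=c_1/\sinh^2\eta+c_2/\cosh^2\eta$. It is realized by \eqref{PT} with both $\mu_1$ and $\mu_2$ proportional to $m$, which for imaginary $\mu_2$ is the radial problem of the Euclidean BTZ black hole.

Case (III) is realized by Ginocchio's potentials \cite{Gin}. Explicitly, for $0<c<1$ and $0<z<1$, set
\begin{gather}
d\eta=-\frac{\sqrt{1-c^2z}}{2z\sqrt{1-z}}\,dz,\qquad R^2=\frac{(1-z)(1-c^2z)}{z}.
\end{gather}
In the variable $\eta$, the hypergeometric equation with exponent differences $(\nu,m,c\nu)$ at $z=(0,1,\infty)$ takes the form \eqref{radial} with $V=0$. The part of its Jost function that depends on both $m$ and $\nu$ is $1/\prod_\pm\Gamma\big(\frac12(1+m+(1\pm c)\nu)\big)$. So $\omega_\pm=\frac12(1\pm c)$ and $\omega_\pm\alpha_\pm=\frac12$.

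In the rest of this section, we prove that there are no other cases.

\subsection{WKB wavefunctions and Abel transforms}

Set $x=-\eta$, $\hbar=1/m$, $E=s^2/m^2$ and $\cV=U+\hbar V+\hbar^2W$. From now on, primes denote $d/dx$. Near the boundary, $\sqrt U$ is an analytic coordinate, and $V,W=O(\sqrt U)$. We write
\begin{gather}
\partial=\frac{d}{dU},\qquad J=\frac{dx}{dU},\qquad \cA[g](E)=\int_0^E\frac{g(U)\,dU}{2\sqrt{E-U}} .
\end{gather}
The Abel transform $\cA$ maps $U^a$, for $a>-1$, to a non-zero multiple of $E^{a+1/2}$.

The conditions on a disc give an $E_0>0$ with the following property. For $E$ in a compact subset of $(0,E_0)$ and small $\hbar$, there is a single simple turning point $x_t$, and $\cV-E$ is bounded below by a positive constant in the interior of the disc. In this situation, $S_m=e^{2i\delta-i\pi/2}$, where the phase $\delta$ has the standard WKB expansion to all orders, locally uniformly in $E$ \cite{Dun,Olv}:
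\begin{align}\label{dunham}
\hbar\delta\sim{}&\sqrt E\,x_t+\int_{-\infty}^{x_t}\big(\sqrt{E-\cV}-\sqrt E\big)dx
-\frac{\hbar^2}{24}\,\partial_E\int_{-\infty}^{x_t}\frac{\cV''\,dx}{\sqrt{E-\cV}}\nonumber\\
&+\frac{\hbar^4}{2880}\,\partial_E^3\int_{-\infty}^{x_t}\frac{7\cV''^2-5\cV'\cV'''}{\sqrt{E-\cV}}\,dx+\dots
\end{align}
The two corrections are those given in \cite{Dor}, after integration by parts. No boundary terms arise, since $\cV$ decays exponentially.

We expand $\cV$ around $U$ and write $\hbar\delta\sim\sum_k\hbar^k\delta_k(E)$. Then $\delta_0=\cA[x]$, and each higher $\delta_k$ is a finite sum of terms $\partial_E^j\cA[g]$. Here $g$ is a convergent Laurent series in $\sqrt U$ of order $O(U^{-1/2})$. Let $X_k$ be the sum of the corresponding functions $\partial^jg$. From \eqref{dunham},
\begin{align}
X_1={}&-VJ,\nonumber\\
X_2={}&-WJ+\partial\Big[\Big(\frac{V^2}2-\frac{U''}{12}\Big)J\Big],\nonumber\\
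X_3={}&\partial\Big[\Big(VW-\frac{V''}{12}\Big)J\Big]+\partial^2\Big[\Big(-\frac{V^3}6+\frac{VU''}{12}\Big)J\Big],\label{X}\\
X_4={}&\partial\Big[\Big(\frac{W^2}2-\frac{W''}{12}\Big)J\Big]+\partial^2\Big[\Big(-\frac{V^2W}2+\frac{VV''+WU''}{12}\Big)J\Big]\nonumber\\
&+\partial^3\Big[\Big(\frac{V^4-V^2U''}{24}+\frac{7U''^2-5U'U'''}{1440}\Big)J\Big].\nonumber
\end{align}
Note that $\partial_E^j\cA[U^a]=\cA[\partial^jU^a]$ when $a-j\ge-\frac12$. Otherwise, the left side is zero or a negative power of $E$. So the non-negative powers of $\sqrt E$ in $\delta_k$ are the Abel transform of the terms $U^a$, $a\geq-\frac12$, in $X_k$.

Next we expand the Gamma functions. Since $S_m(-s)=1/S_m(s)$, we have $S_m(s)^2=S_m(s)/S_m(-s)$, and $D(m)$ drops out of this ratio. So $e^{4i(\delta-\delta^\Gamma)}$ does not depend on $m$, where
\begin{gather}
\delta^\Gamma=\frac1{4i}\sum_j\epsilon_j\log\frac{\Gamma(a_j+p_jm-iq_js)}{\Gamma(a_j+p_jm+iq_js)} .
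\end{gather}
For small $E_0$, all the arguments lie in the right half-plane. There Stirling's series reads $\log\Gamma(z+a)\sim\frac12\log2\pi+\sum_{k\geq0}\frac{B_k(a)}{k!}\partial_z^k(z\log z-z)$, with $B_k$ the Bernoulli polynomials. Define
\begin{gather}
\chi(p,q;U)=-q\log\frac{p+\sqrt{p^2+q^2U}}2,\qquad \partial_p\chi=-\frac{q}{\sqrt{p^2+q^2U}},
\end{gather}
where the root equals $p$ at $U=0$. Then
\begin{gather}
\cA[\partial_p\chi]=-\arctan\frac{q\sqrt E}p=\frac1{2i}\log\frac{p-iq\sqrt E}{p+iq\sqrt E}.
\end{gather}
Integrating in $p$, with the constant fixed at large $p$, we find
\begin{gather}\label{Y}
\delta^\Gamma\sim-w\,s\log m+\sum_{k\ge0}\hbar^{k-1}\cA[Y_k],\qquad
Y_k=\frac12\sum_j\epsilon_j\frac{B_k(a_j)}{k!}\,\partial_p^k\chi(p_j,q_j;U),
\end{gather}
where $w=\frac12\sum_j\epsilon_jq_j$. For $k\ge1$, $Y_k$ is a linear combination of the functions $(1+U/\alpha_j^2)^{\frac12-l}$ with $1\le l\le k$.

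\begin{lemma}\label{lem:match}
If a disc has Gamma amplitudes, then $w=1$ and, for some constant $b$,
\begin{gather}\label{match}
J=\frac{f(U)}{2U},\quad f(U)=\sum_i\frac{\omega_i}{\sqrt{1+U/\alpha_i^2}},\qquad VJ=-Y_1-\frac b{\sqrt U},\qquad X_2=Y_2 .
\end{gather}
Moreover, $X_3-Y_3$ and $X_4-Y_4$ are polynomials in $U^{-1/2}$ of degree at most four.
\end{lemma}

\begin{proof}
Put $\Delta_k=\delta_k-\cA[Y_k]$, so that
\begin{gather}
\delta-\delta^\Gamma\sim w\,s\log m+\sum_km^{1-k}\Delta_k(s^2/m^2).
\end{gather}
At fixed $s$, the values of the left side at two consecutive members of the progression differ by an element of $\frac\pi2\mathbb Z$. As $m\to\infty$ at fixed $E$, this difference tends to the step of the progression times $w\sqrt E+(1-2E\partial_E)\Delta_0$. The limit is continuous in $E$, takes discrete values, and tends to zero as $E\to0$. So it vanishes, and the difference itself is zero for large $m$.

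The next orders in $1/m$ then give, successively, $(1-k-2E\partial_E)\Delta_k=0$ for $k\geq1$. Therefore
\begin{gather}
\Delta_0=\tfrac w2\sqrt E\log E+c_0\sqrt E,\qquad \Delta_k=c_kE^{(1-k)/2}\quad(k\ge1).
\end{gather}

Since $\cA[\log U]=\sqrt E(\log E+\text{const})$, the first relation means $x=\frac w2\log U+Y_0+\text{const}$. On a disc, $x=\frac12\log U+O(1)$, so $w=1$. Differentiating in $U$ gives the formula for $J$. The relation for $k=1$ gives $VJ$, because $\cA[U^{-1/2}]$ is a constant.

For $k\ge2$, $\Delta_k$ has no non-negative powers of $\sqrt E$. So $X_k-Y_k$ consists of the terms of $X_k$ that are more singular than $U^{-1/2}$. By \eqref{X}, $X_2=O(U^{-1/2})$ and $X_3,X_4=O(U^{-2})$, which completes the proof.
\end{proof}

\subsection{Singularities on the other sheets}

The relations \eqref{match} determine $J$, $V$ and $W$ as algebraic functions of $U$. The conditions on $X_3$ and $X_4$ are then identities between algebraic functions, so they hold on every sheet. The sheets of $f$ are obtained by choosing the signs of its square roots independently.

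\begin{lemma}\label{lem:zeros}
On every sheet, $f$ has no zero at finite $U\ne0$, and at most a simple zero at $U=0$. At infinity, $f$ is of exact order $U^{-1/2}$ or $U^{-3/2}$.
\end{lemma}

\begin{proof}
The branch points of $f$ are poles, so it is analytic at any finite zero. If the lemma fails, we are in one of two situations:
\begin{itemize}
\item[(a)] $J\simeq J_0y^n$ at a finite point $U_0$, with $y=U-U_0$ and $n\in\{1,2,\dots\}$;
\item[(b)] $J\simeq J_0y^n$ at infinity, with $y=U$ and $n\in\{-\frac72,-\frac92,\dots\}$.
\end{itemize}
In both, \eqref{match} gives $VJ=y^{-1/2}(\beta+o(1))$ for some complex $\beta$, possibly zero.

We use $d/dx=J^{-1}\partial$, and set $J_0=1$, since $J_0$ only multiplies the leading term of $X_k$ by $J_0^{1-k}$. To leading order,
\begin{gather}
U'=y^{-n},\qquad U''=-ny^{-2n-1},\qquad U'''=n(2n+1)y^{-3n-2},\nonumber\\
V=\beta y^{-n-\frac12},\qquad V''J=(n+\tfrac12)(2n+\tfrac32)\beta\,y^{-2n-\frac52}.
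\end{gather}
The function $Y_2$ is $O(y^{-3/2})$ in (a) and decays in (b), so it is negligible compared with $y^{-n-2}$. Hence $X_2=Y_2$ gives
\begin{gather}\label{gamma}
W=y^{-2n-2}(\gamma+o(1)),\qquad \gamma=-(n+1)\Big(\frac{\beta^2}2+\frac n{12}\Big).
\end{gather}

Inserting these in \eqref{X}, the leading terms are $X_3\simeq I_3\,\partial y^{-2n-5/2}$ and $X_4\simeq I_4\,\partial y^{-3n-4}$. With $h=3n+3$,
\begin{align}
I_3={}&\beta\gamma+\Big(2n+\frac32\Big)\Big[\frac{\beta^3}6+\frac{n\beta}{12}-\frac{(n+\frac12)\beta}{12}\Big],\nonumber\\
I_4={}&\frac{\gamma^2}2-\frac{h(n+1)\gamma}6+h\Big[\frac{\beta^2\gamma}2-\frac{(n+\frac12)(2n+\frac32)\beta^2-n\gamma}{12}\Big]\nonumber\\
&+h(h-1)\Big[\frac{\beta^4+n\beta^2}{24}-\frac{n(3n+5)}{1440}\Big].
\end{align}
After substituting \eqref{gamma}, these factorize as
\begin{align}
I_3&=-\frac{2n+3}{48}\,\beta\,(4\beta^2+2n+1),\nonumber\\
I_4&=(n+1)(2n+3)\Big[\frac{n(2n+5)}{720}-\frac{(2n-1)\beta^2}{48}-\frac{\beta^4}8\Big].\label{I34}
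\end{align}

By Lemma \ref{lem:match}, in (a) we have $X_3=O(y^{-5/2})$ and $X_4=O(y^{-7/2})$, also when $U_0=0$. In (b), both are bounded. The leading terms above are larger than this, so $I_3=I_4=0$.

The first equation gives $\beta=0$ or $\beta^2=-(2n+1)/4$. The bracket in $I_4$ then equals, respectively,
\begin{gather}
\frac{n(2n+5)}{720}\qquad\text{or}\qquad-\frac{(2n+5)(22n+15)}{5760}.
\end{gather}
Neither vanishes for any $n$ in (a) or (b), which is a contradiction.
\end{proof}

\subsection{Counting zeros and poles}

We can now complete the proof of Theorem \ref{thm:rigid}. Let $\ell\geq1$ be the number of groups with non-zero weight, and consider
\begin{gather}
\Pi(U)=\prod_{\varsigma\in\{\pm1\}^\ell}\ \sum_{i=1}^\ell\frac{\varsigma_i\,\omega_i}{\sqrt{1+U/\alpha_i^2}} .
\end{gather}
This product over all sheets is a non-zero rational function. It has a pole of order $2^{\ell-1}$ at each of the $\ell$ points $-\alpha_i^2$, and no other poles.

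Let $\phi_0$ be the fraction of sign choices with $\sum\varsigma_i\omega_i=0$, and $\phi_\infty$ the fraction with $\sum\varsigma_i\omega_i\alpha_i=0$. By Lemma \ref{lem:zeros}, the only zeros of $\Pi$ are one of order $2^\ell\phi_0$ at $U=0$ and one of order $2^\ell(\frac12+\phi_\infty)$ at infinity. Equating the numbers of poles and zeros gives
\begin{gather}\label{count}
\ell=1+2\phi_0+2\phi_\infty .
\end{gather}

Changing one sign turns a vanishing sum into a non-vanishing one. So each fraction is at most $\frac12$, and $\ell\le3$. For $\ell=3$, two sign choices that are neither equal nor opposite differ, up to an overall sign, in exactly one place. So each fraction is at most $\frac14$, which contradicts \eqref{count}.

This leaves $\ell=1$, which is case (I), and $\ell=2$ with $\phi_0+\phi_\infty=\frac12$. Since $\omega_1+\omega_2=w=1$, the option $\phi_0=\frac12$ is case (II), and $\phi_\infty=\frac12$ is case (III). Finally, \eqref{metric} is the relation $J=f/2U$. \hfill$\square$

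\section{Gauge theories and charged particles: The one-particle models}\label{sec:gauge}

Consider a $U(1)$ theory whose chiral multiplets have integer charges $Q_j\ne0$, R-charges $r_j$, twisted masses $\tau_j$ and background fluxes $n_j$. Its one-loop determinant on $S^2$ \cite{BC,DGLL} and its axial anomaly are
\begin{gather}
\cZ(\sigma,\fm)=\prod_j\cZ_{r_j}(Q_j\sigma+\tau_j,\,Q_j\fm+n_j),\qquad N=\sum_jQ_j .
\end{gather}
We call it a \emph{one-particle model} if there are a disc, a complex $\sigma_0$ and a real $\kappa\ne0$ such that
\begin{gather}\label{oneparticle}
\cZ(\sigma_0-s/\kappa,\,m)=C(s)\,D(m)\,S_m(s)
\end{gather}
for all large $m$ in an arithmetic progression, with arbitrary $C$ and $D$.

This is a weak requirement. The factors $C$ and $D$ absorb all choices of normalization, FI parameter and theta angle, and $\sigma_0$ allows the R-symmetry to mix with the gauge symmetry. A positive rescaling or a shift of $m$ only changes the cone angle and the Aharonov-Bohm flux, so \eqref{map} is included.

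\begin{theorem}\label{thm:gauge}
A $U(1)$ theory is a one-particle model if and only if $N\ne0$ and, up to factors $C(s)D(m)$ and for large $m$ in a progression,
\begin{gather}\label{two}
\cZ(\sigma_0-s/N,\,m)=\prod_\pm\frac{\Gamma\big(\frac12(1+\mu\pm u-is)\big)}{\Gamma\big(\frac12(1+\mu\pm u+is)\big)},\qquad \mu=\frac{|N|}2m+d,
\end{gather}
for some $\sigma_0$, with $d$ and $u^2$ real. Every disc that realizes the theory is given by \eqref{model}, with
\begin{gather}
\alpha=|N|/2,\qquad \lambda=\tfrac14-u^2,\qquad b\lambda=0 .
\end{gather}
In particular, it has constant curvature and a uniform magnetic field.
\end{theorem}

\begin{proof}
If \eqref{two} holds, then the disc \eqref{model} with $b=0$ realizes the theory, by \eqref{PT}.

Conversely, suppose that \eqref{oneparticle} holds. Using $\cZ_r(\sigma,-\fm)=\pm\cZ_r(\sigma,\fm)$, we can write $S_m$ in the form \eqref{G}. Each multiplet gives two factors, with $p=|Q_j|/2$ and $\epsilon q=Q_j/\kappa$. So there is a single group, with $\alpha=|\kappa|/2$ and weight $N/\kappa$. Lemma \ref{lem:match} gives $\kappa=N$, so $N\neq0$. By Theorem \ref{thm:rigid}, $U=\alpha^2/\sinh^2\eta$.

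For a single group, $Y_1=-d\,(U+\alpha^2)^{-1/2}$ and $Y_2=d_2\,\alpha\,(U+\alpha^2)^{-3/2}$, with constants $d$ and $d_2$. We also have
\begin{gather}
\sqrt{U+\alpha^2}=\alpha\coth\eta,\qquad J=\frac{\sinh^3\eta}{2\alpha^2\cosh\eta}.
\end{gather}
Then \eqref{match} gives
\begin{gather}
V=\frac{2\alpha(d-b\cosh\eta)}{\sinh^2\eta},\qquad
\Big(\frac{V^2}2-\frac{U''}{12}\Big)J=\frac{(d-b\cosh\eta)^2-\frac1{12}(2\cosh^2\eta+1)}{\sinh\eta\cosh\eta},
\end{gather}
and the relation $X_2=Y_2$ becomes
\begin{gather}
W=\frac{d^2+b^2-\frac14-2db\cosh\eta}{\sinh^2\eta}+\frac{\lambda}{\cosh^2\eta},\qquad \lambda=d^2-\tfrac1{12}-2d_2 .
\end{gather}
This is \eqref{model}. The constants $d$, $b$ and $\lambda$ are real, because $V$ and $W$ are real.

To show that $b\lambda=0$, continue the condition on $X_3$ once around $U=0$. This reverses the sign of $\sqrt U$, which amounts to $b\to-b$ in $X_3$, and leaves $Y_3$ unchanged. So the part of $X_3$ that is odd in $b$ is a polynomial in $U^{-1/2}$, and is regular at $U=-\alpha^2$. The same is true with $\lambda$ replaced by zero, since that disc has Gamma amplitudes by \eqref{uniform}.

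Now $X_3$ is linear in $W$, and $1/\cosh^2\eta=U/(U+\alpha^2)$. So the difference of the two odd parts is
\begin{gather}
-\,b\lambda\ \partial\Big[\frac{\sqrt U}{U+\alpha^2}\Big].
\end{gather}
This has a double pole at $U=-\alpha^2$ unless $b\lambda=0$.

If $b=0$, then \eqref{PT} gives \eqref{two}. If $\lambda=0$, then \eqref{uniform} and the duplication formula give \eqref{two} with $u=\frac12$.
\end{proof}

Note that the flux-independent factor was left free in \eqref{oneparticle}, but the theorem fixes the one in the Jost function. For $\lambda=0$, it is $F_b$, whose spectral weight \eqref{JTfactor} is that of JT gravity with one EOW brane. For $b=0$, it is $2^{-\nu}\Gamma(\nu)$, whose spectral weight $|\Gamma(is)|^{-2}=4\pi\rho(s/2)$ is that of pure JT gravity. So the JT factor is the only way to complete a one-loop determinant to an amplitude on a disc.

\subsection{Anomalies, charges and R-charges}

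The right side of \eqref{two} is formally the determinant of two multiplets of charge $N/2$. Other theories can reduce to it through the Gauss multiplication formula, and for unit R-charges we can list them all.

\begin{corollary}\label{cor}
\begin{itemize}
\item[{\rm(i)}] No theory with $N=0$, and so no Calabi-Yau model, is a one-particle model.
\item[{\rm(ii)}] The $\mathbb{CP}^{n-1}$ model with $n\geq3$, equal R-charges and no background fluxes is not a one-particle model, for any real twisted masses.
\item[{\rm(iii)}] Let all $r_j=1$ and $\tau_j=n_j=0$, and remove all pairs of opposite charges. Then the theory is a one-particle model if and only if its charges are $(Q)$, $(Q,Q)$ or $(3Q,-Q)$.
\end{itemize}
\end{corollary}

\begin{proof}
Part (i) is contained in Theorem \ref{thm:gauge}. For the other parts, we may assume that $N>0$. As $m\to\infty$, the zeros and poles of both sides of \eqref{two} leave every compact set. So $C(s)$ extends to an entire function without zeros, and both sides have the same zeros and poles. We compare those with $\text{Re}(i\sigma)<0$, in the variable $v=\frac m2+i\sigma$. On the right side, they are the poles of $\prod_\pm\Gamma(c_\pm+Nv/2)$, for some constants $c_\pm$.

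In (ii), the left side has $n$ poles with the largest real part, counted with multiplicity. The right side has at most two.

In (iii), the left side contributes $\prod_j\Gamma(\frac12+|Q_j|v)^{\text{sgn}\,Q_j}$. Summing $e^{2vt}$ over the poles and subtracting the sum over the zeros, for $t>0$, gives
\begin{gather}\label{sinh}
\sum_j\frac1{\sinh(t/Q_j)}=\frac{\sum_\pm e^{(2-4c_\pm)t/N}}{\sinh(2t/N)}=\frac{2\cosh(2ut/N)}{\sinh(2t/N)} .
\end{gather}
The last step holds because the left side is odd in $t$, which forces $c_\pm=\frac12(1\pm u)$.

Expand \eqref{sinh} in decaying exponentials. On the left, the rates are odd multiples of the numbers $1/|Q_j|$. On the right, they are $2(2k+1\pm u)/N$ with $k\ge0$. So $u$ is rational, and we may take $0\le u<1$.

At $t=i\pi N/2$, the residue of the left side is an integer, and that of the right side is $-N\cos\pi u$. So $\cos\pi u$ is rational. By Niven's theorem \cite{Niv}, a rational cosine of a rational multiple of $\pi$ is $0$, $\pm\frac12$ or $\pm1$. Hence $u\in\{0,\frac13,\frac12,\frac23\}$.

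For $u=\frac13$, the rates on the right include $2^l\cdot\frac4{3N}$ for every $l\geq0$. These cannot all be odd multiples of finitely many numbers, so this value is excluded. For $u=\frac12$, $0$ and $\frac23$, the right side of \eqref{sinh} is, respectively,
\begin{gather}
\frac1{\sinh(t/N)},\qquad \frac2{\sinh(2t/N)},\qquad \frac1{\sinh(2t/3N)}-\frac1{\sinh(2t/N)} .
\end{gather}
The functions $1/\sinh(t/Q)$ with $Q>0$ are linearly independent, so the charges are as stated. Conversely, the duplication and triplication formulas bring these three theories to the form \eqref{two}.
\end{proof}

Normalized to $N=2$, all three theories are realized on the smooth plane $H_2$, with $b=d=0$ and potential $\lambda/\cosh^2\eta$:
\begin{center}
\begin{tabular}{c|c|c|c}
charges & $u$ & $\lambda$ & radial problem\\ \hline
$(2)$ & $1/2$ & $0$ & free particle on $H_2$\\
$(1,1)$ & $0$ & $1/4$ & $SL(2,\mathbb R)/U(1)$ cigar\\
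$(3,-1)$ & $2/3$ & $-7/36$ & $H_2$ with an attractive well
\end{tabular}
\end{center}
The second line is the $\mathbb{CP}^1$ model. Its radial equation is the minisuperspace equation of the $2d$ black hole \cite{DVV}, with the threshold shifted by $m^2$. By Theorem \ref{thm:gauge}, only the first line also allows a non-zero magnetic field.

\section{Conclusion}

In this work, we made the charged-particle conjecture of \cite{Gh} exact for the theory considered there. We then showed that an amplitude made of Gamma functions restricts the metric of a disc to three families. For $U(1)$ gauge theories, this fixed the curvature, the magnetic field, the potential and the JT factor. It also showed that one particle suffices only when the determinant reduces to two multiplets of equal charge. The Gamma-function universality is therefore a strong constraint on the geometry, and most gauge theories do not satisfy it with a single particle.

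Our results concern the localization integrands and a spinless particle on an analytic, rotationally symmetric disc. They do not make the background of the gauge theory dynamical. In cases (II) and (III) of Theorem \ref{thm:rigid}, we classified the metrics but not the accompanying fields. The fields may be less restricted there, since \eqref{I34} has the additional solution $n=-\frac52$, $\beta^2=1$ in case (III).

It would be interesting to extend the count \eqref{count} to particles with several components, and so to find the smallest number of components that a given gauge theory requires. The spindle partition functions, for which a two-particle picture was suggested in \cite{Gh}, would be a natural first test.

\end{document}
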